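\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\FF}{\mathcal{F}}\newcommand{\KK}{\mathcal{K}}
\newcommand{\an}{\mathrm{an}}\newcommand{\ov}{\overline}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The nefness of the extremal metric on Deligne's pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

In \cite[Conjecture 2.1.5]{Zh}, S. Zhang predicts that if the weight of a certain Deligne pairing is minimized separately on each fiber and at each place, then the infima fit together into a nef adelic line bundle. We prove this, in every relative dimension, for curve classes that are products of nef adelic line bundles.

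Let $S$ be a normal quasi-projective variety over a number field, and let $f:X\to S$ be a smooth projective morphism with geometrically connected fibers of dimension $d\ge1$. Adelic line bundles are understood in the sense of Yuan and Zhang \cite{YZ}, with rational coefficients, and $S^{\an}$ is the Berkovich space of $S$ over $\ZZ$. We fix the following data on $X$:
\begin{itemize}
\item nef adelic line bundles $\ov A_1,\dots,\ov A_d$ with $(A_1\cdots A_d)=1$ on the fibers;
\item an integrable adelic line bundle $\ov L$ whose metric is nef on $X_t^{\an}$ for every $t\in S^{\an}$. (Every $f$-ample $L$ has such a metric.)
\end{itemize}
Let $V=(L^d)$ be the degree on the fibers, and set
\[
\ov D=V\langle \ov L,\ov A_1,\dots,\ov A_d\rangle-\frac1{d+1}\langle \ov L^{\cdot(d+1)}\rangle .
\]
For a function $\psi$, we write $\ov L(\psi)$ for $L$ with the norm $e^{-\psi}\|\cdot\|$. If $\ov L$ is replaced by $\ov L(\psi)$ on $X_t^{\an}$, the norm of $\ov D$ at $t$ is multiplied by $e^{-\Phi(\psi)}$, where
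\[
\Phi(\psi)=V\!\int\psi\,d\mu-E(\psi),\qquad
E(\psi)=\frac1{d+1}\sum_{i=0}^d\int\psi\,c_1(\ov L(\psi))^ic_1(\ov L)^{d-i},
\]
and $\mu=c_1(\ov A_1)\cdots c_1(\ov A_d)$ on $X_t^{\an}$. We put
\[
w(t)=\inf\{\Phi(\psi)\mid \text{$\psi$ is continuous and $\ov L(\psi)$ is nef on $X_t^{\an}$}\}.
\]
Up to normalization, $-w(t)$ is the Monge--Amp\`ere dual energy of $\mu$. The metrized line bundle $\ov D(w)$ does not depend on the metric of $L$.

\begin{Theorem}\label{thm:A}
The function $w$ is continuous on $S^{\an}$, and $\ov D(w)$ is a nef adelic line bundle on $S$.
\end{Theorem}

This attaches a canonical height to a line bundle without a metric. For a number field $K$ and $t\in S(K)$, let
\[
\hat h(t)=\frac1{[K:\QQ]}\inf_{\ov L'}\left(V\,\ov L'\cdot\ov A_1\cdots\ov A_d-\frac{(\ov L')^{d+1}}{d+1}\right),
\]
where $\ov L'$ runs over the adelic metrics on $L|_{X_t}$ that are nef at every place.

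\begin{Theorem}\label{thm:B}
\textup{(1) (Hodge index theorem in families)} If $V=0$, then $-\langle\ov L^{\cdot(d+1)}\rangle$ is nef.

\textup{(2)} $\hat h$ is the height function of a nef adelic line bundle. If $S$ is projective, it differs from a Weil height for $D$ by a bounded function.

\textup{(3)} Let $S$ be a curve, $z$ a local parameter at a puncture $o$ of $S(\CC)$, and $t_o\in S^{\an}$ the absolute value $e^{-\operatorname{ord}_o}$. Then $w(t)/\log|z(t)|^{-1}\to w(t_o)$ as $t\to o$ in $S(\CC)$.
\end{Theorem}

For $d=1$ and $V=0$, the bundle $\ov D(w)$ is the pull-back of the theta bundle and $\hat h$ is the N\'eron--Tate height. This is the Hodge index formula of Faltings and Hriljac, extended to finitely generated fields by Moriwaki \cite{Mo1}; see also \cite{YZ}. In any dimension, the pointwise inequality $\hat h\ge0$ is shown in \cite{Zh} from Yuan's bigness theorem \cite{Yu}. At a single place, minimizing $\Phi$ amounts to solving a Monge--Amp\`ere equation \cite{BBGZ,BFJ,Zh}. The continuity of Deligne's pairing for metrics given in advance is treated in \cite{Mo1,YZ,GSYY}. Zhang formulates his conjecture for nef curve classes under a domination hypothesis, and we make no claim for classes that are not products.

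We do not solve any Monge--Amp\`ere equation. We show that $\ov D(w)$ is a limit of Deligne pairings of the $\ov A_i$ along effective divisors in powers of $X$. These divisors are the loci where interpolation of jets fails, and they play the role of the theta divisor. Their pairings are nef by construction, and the work lies in an error estimate that is uniform on all of $S^{\an}$ (Theorem~\ref{thm:mean}). The idea of approximating the energy of a measure by the mean logarithm of a Vandermonde determinant comes from Berman's work over $\CC$ \cite{Be}. The multiplication of leading terms used below is the device behind Witt Nystr\"om's Chebyshev transform \cite{WN}.

\section{Deligne's pairing with adelic metrics}
\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

We choose quasi-projective models over $\ZZ$, again denoted by $X$ and $S$, on which our line bundles are defined, such that $S$ is normal and $f$ is smooth and projective with geometrically connected fibers. We consider only Berkovich points whose residue field has characteristic zero.

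For a flat quasi-projective $\ZZ$-scheme $T$, let $g_T\ge0$ be the Green function of a boundary divisor, and write $g=g_S$. All our functions are homogeneous under $|\cdot|\mapsto|\cdot|^a$. At an archimedean point we therefore assume that the absolute value is the usual one and that $g_T\ge1$. We use the following facts from \cite[Chapters 2--4]{YZ}.
\begin{itemize}
\item For a morphism $T'\to T$ we have $g_T=O(g_{T'})$, and the converse holds if it is proper. A regular section $s$ of an adelic line bundle on $T$ satisfies $\log\|s\|\le Cg_T$. Hence two adelic metrics on one bundle differ by $O(g_T)$.
\item Adelic metrics are continuous. A metric on $S$ that lies within $\epsilon g$ of an adelic metric for every $\epsilon>0$ is adelic. It is strongly nef if the approximating metrics are.
\item Deligne's pairing preserves integrability, and it takes nef hermitian line bundles on projective models to nef ones. Its metric is computed fiber by fiber.
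\end{itemize}

\begin{Lemma}\label{lem:lift}
Let $T'\to T$ be smooth and surjective. There is a constant $C$ such that, for any algebraically closed complete valued field $F$, any $t\in T(F)$ and any $\gamma>g_T(t)$, some lift $t'\in T'(F)$ satisfies $g_{T'}(t')\le C\gamma$.
\end{Lemma}

\begin{proof}
Suppose that $(F_j,t_j,\gamma_j)$ is a counterexample for $C=j$. In an ultraproduct of the $F_j$, the elements $(a_j)$ with $\log^+|a_j|=O(\gamma_j)$ form a valuation ring $O$. It is strictly henselian, since its fraction field is algebraically closed. A point $(t_j)$ extends to an $O$-point of a projective model of $T$, and this point avoids the boundary exactly when $g_T(t_j)=O(\gamma_j)$. The same holds for $T'$. Since $T'(O)\to T(O)$ is surjective, we have a contradiction.
\end{proof}

Fix an ample nef hermitian line bundle $\ov M$ on a projective model of $S$. We call $\ov N$ \emph{$M$-nef} if $\ov N+\delta\ov M$ is strongly nef for all rational $\delta>0$. Such a bundle is nef.

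\begin{Lemma}\label{lem:limit}
Let $\ov G$ be a $\QQ$-line bundle on $S$ with a metric, not assumed continuous, and let $\ov M_1,\dots,\ov M_l$ be adelic line bundles. Suppose that for every $\epsilon>0$ there are an $M$-nef $\ov N$, rational numbers $|\epsilon_i|\le\epsilon$, and an isomorphism $G\simeq N+\sum\epsilon_iM_i$ under which the metrics differ by at most $\epsilon g$. Then $\ov G$ is adelic and $M$-nef.
\end{Lemma}

\begin{proof}
The metric is adelic by the second fact above. Choose $c$ such that all $cM\pm M_i$ are semiample on $S$, and give them strongly nef metrics. For small $\epsilon$, the right side of
\[
G+\delta M\simeq\big(N+\tfrac\delta2M\big)+\big(\tfrac\delta2-c\textstyle\sum|\epsilon_i|\big)M+\sum|\epsilon_i|(cM\pm M_i)
\]
then has a strongly nef metric within $O(\epsilon)g$ of that of $\ov G+\delta\ov M$.
\end{proof}

Next we recall some potential theory on a fiber; see \cite{BB,BE}. A continuous metric on an ample bundle is semipositive if it is a uniform limit of Weil metrics, that is, of metrics defined by finitely many sections generating a multiple. A continuous metric is nef if it becomes semipositive after adding any positive multiple of a semipositive ample bundle. We call $\psi\not\equiv-\infty$ \emph{psh} for $\ov L$ if $\ov L(\max(\psi,-\Lambda))$ is continuous and nef for every real $\Lambda$.

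The functional $E$ is increasing and concave, $E(\psi+c)=E(\psi)+Vc$, and
\begin{equation}\label{eq:concave}
E(\psi')-E(\psi)\ge\int(\psi'-\psi)\,c_1(\ov L(\psi'))^d .
\end{equation}
If $\psi$ is psh and all $\ov L_i$ and $\ov L_i(b_i)$ are nef, the Chern--Levine--Nirenberg inequality says that
\begin{equation}\label{eq:CLN}
\Big|\int\psi\,\Big(\prod_{i=1}^dc_1(\ov L_i(b_i))-\prod_{i=1}^dc_1(\ov L_i)\Big)\Big|\le C\sum_i\sup|b_i| ,
\end{equation}
where $C$ is bounded in terms of intersection numbers.

Let $W$ be a bounded set in an $N$-dimensional vector space over an algebraically closed, complete, nontrivially valued field. We put $\vol W=\sup|\det(v_1,\dots,v_N)|$, and for linear forms $\ell_i$ we put $|\ell_1\wedge\dots\wedge\ell_l|_W=\sup|\det(\ell_i(v_j))|$, where the $v_j$ run over $W$. Orthogonalization gives the following rules for unit balls of norms. They are exact in the non-archimedean case. In the archimedean case they hold up to factors $(2N)^{O(N)}$ by John's theorem, where $N$ bounds the dimensions involved.
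\begin{itemize}
\item[(V1)] $|\ell_1\wedge\dots\wedge\ell_l|_W$ is the product over $i$ of the norms of $\ell_i$ on $\bigcap_{j<i}\ker\ell_j$.
\item[(V2)] If the $\ell_i$ are independent, then $\vol W=|\ell_1\wedge\dots\wedge\ell_l|_W\cdot\vol(W\cap\bigcap\ker\ell_i)$, for compatible choices of $\det$.
\item[(V3)] If $\iota$ is linear, $\iota(B')\subset B$ and $W\subset B$, then $\vol(B'\cap\iota^{-1}W)/\vol B'\ge\vol W/\vol B$.
\end{itemize}
Finally, let $L$ be ample and $\psi$ continuous and psh. Let $B_k^\psi$ be the set of sections $s$ of $kL$ with $\|s\|\le e^{k\psi}$, and $B_k=B^0_k$. By \cite{BB} and \cite[Theorem A]{BE},
\begin{equation}\label{eq:volume}
\log(\vol B_k^\psi/\vol B_k)=k^{d+1}E(\psi)/d!+o(k^{d+1}).
\end{equation}
We will use \eqref{eq:volume} only for one fiber and one $\psi$ at a time.

\section{Uniform estimates on the fibers}\label{sec:est}

In this section and the next, $L$ is $f$-very ample. We also assume that the $\ov A_i$ are \emph{smooth models}, by which we mean nef hermitian $\QQ$-line bundles on a projective model of $X$ whose metrics are strongly $C^\infty$ in the sense of \cite{Mo1}.

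Let $F$ be an algebraically closed, complete, nontrivially valued field, $t\in S(F)$ and $\gamma>g(t)$. \emph{The constants $C$ and the implied constants in $O(\cdot)$ depend only on the global data.} In particular they are independent of $F$, $t$ and $\gamma$.

By Lemma~\ref{lem:lift}, we may pass to a smooth cover of $S$ when proving an estimate in terms of $\gamma$. We may thus assume the following.
\begin{itemize}
\item $S$ is affine, and $X$ is embedded in a projective space by sections $T_0,T_1,\dots$ of $L$.
\item $\pi=(T_0:\dots:T_d)$ is a finite flat morphism $X\to\PP^d_S$. It is \'etale over $O=(1:0:\dots:0)$, and $\pi^{-1}(O)$ consists of sections $p_1,\dots,p_V$.
\item $\FF=\pi_*\OO_X$ has a finite resolution $\FF_\bullet$ by sums of line bundles $\OO(j)$.
\item There are a surjection $\iota:\OO(-a)^b\to\FF$ and a locally split injection $\kappa:\FF\to\OO(a)^b$, and the first $V$ components of each give an isomorphism at $O$.
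\end{itemize}
We use the \emph{reference metric} on $L$ defined by $\max_{i\le d}\|T_i\|=1$, and we compute $E$, $\Phi$ and $w$ with respect to it. The space $R_k=H^0(X_t,kL)$ carries the sup norm, and $N_k=\dim R_k$. These objects are compatible with extensions of $F$.

Given $x\in X_t(F)$, choose $i\le d$ with $\|T_i\|(x)=1$. By the Jacobian criterion, Lemma~\ref{lem:lift} and the implicit function theorem, some $d$ of the functions $T_j/T_i-(T_j/T_i)(x)$ are coordinates $z_1,\dots,z_d$ on a polydisc of radius $e^{-C\gamma}$ around $x$. On this polydisc the coordinate distance and the projective distance $\dist$ agree up to a factor $e^{O(\gamma)}$, and $\log\|dz_1\wedge\dots\wedge dz_d\|=O(\gamma)$ for a fixed model metric on $\omega_{X/S}$. The \emph{Taylor coefficients} of $s\in R_k$ at $x$ are those of $s/T_i^k$. We order monomials first by increasing degree and then lexicographically.

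For a function $\psi$ and $\tau>0$, let $\psi^\tau(x)$ be the supremum of $\psi$ on the ball of radius $e^{-\tau\gamma}$ around $x$. Here and below, a Berkovich point is regarded as a rational point over an extension of $F$.

\begin{Proposition}\label{prop:reg}
There is a constant $\tau_0$ such that, for $\tau\ge\tau_0$ and every psh $\psi$ with $\sup\psi=0$,
\[
\textup{(i)}\quad\psi^\tau\ge-C\tau\gamma,\qquad\qquad
\textup{(ii)}\quad\int(\psi^\tau-\psi)\,d\mu\le C\gamma/\tau .
\]
In particular, $\int\psi\,d\mu\ge-C\gamma$.
\end{Proposition}

\begin{proof}
Put $\rho=e^{-\tau\gamma}$. For (i), it suffices to show that $\psi(x)\le\psi^\tau(y)+C\tau\gamma$ when $\psi=k^{-1}\log\|s\|$ with $s\in R_k$, and $\dist(x,y)\ge\rho$. The pair $(x,y)$ is a point of $T=(X\times_SX)\setminus(\text{diagonal})$ with $g_T=O(\tau\gamma)$.

By Bertini's theorem, over an affine smooth cover of $T$ there is a smooth family of connected complete intersection curves $\Gamma$ through the two points. Since $\Gamma\setminus y$ is affine, we may also assume that $-L$ has a section $e$ on $\Gamma\setminus y$ that is invertible along $x$. Lift $(x,y)$ by Lemma~\ref{lem:lift}. Then $\log\|e(x)\|\ge-C\tau\gamma$, and $\log\|e\|\le C\tau\gamma$ where $\dist(\cdot,y)=\rho$. The maximum principle for the function $se^k$ on $\{\dist(\cdot,y)\ge\rho\}\subset\Gamma^{\an}$ gives (i).

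For (ii), suppose first that $F$ is non-archimedean. A point $x$ in the support of $\mu$ reduces to a generic point of the special fiber of the model induced by that of the $\ov A_i$, and only finitely many points have this reduction. If $\tau_0$ is large, the ball of radius $\rho$ around $x$ lies in a polydisc contained in one residue class of this model. The image of that polydisc in $X_t^{\an}$ is finite and connected, so it is $\{x\}$. Hence $\psi^\tau(x)=\psi(x)$.

Now let $F=\CC$. We cover $X_t(\CC)$ by $e^{O(\gamma)}$ coordinate polydiscs of radius $e^{-C\gamma}$ whose fourfold dilates are still charts. On each of them, $\mu$ is at most $e^{O(\gamma)}$ times the Lebesgue measure, and $u=\psi-\log\|T_i\|$ is plurisubharmonic. The supremum of $u$ is $O(\gamma)$ on both the polydisc and its dilate, by (i). After rescaling to radius one, $u$ therefore has $L^1$-norm $O(\gamma)$ on the threefold dilate. Comparing suprema on balls of radius $\eta$ with mean values on balls of radius $\eta^{1/2}$ gives the standard bound
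\[
\int\Big(\sup_{|z'-z|\le\eta}u(z')-u(z)\Big)\,dz\le C\eta^{1/2}\|u\|_{L^1}.
\]
Since $\log\|T_i\|$ is $e^{O(\gamma)}$-Lipschitz, the integral in (ii) is at most $e^{C\gamma}\rho^{1/2}$. This is at most $e^{-\tau/4}$ for large $\tau_0$.
\end{proof}

\begin{Corollary}\label{cor:reg}
Let $\ov L_0,\dots,\ov L_d$ be adelic line bundles on $X$ that are nef on the fibers. If $\psi$ is psh for $\ov L_0$ on $X_t^{\an}$ with $\sup\psi=0$, and $\tau$ is larger than a constant, then
\[
\textup{(i)}\ \int\psi\prod_{i=1}^dc_1(\ov L_i)\ge-C\gamma,\qquad
\textup{(ii)}\ \int\big(\max(\psi,-C\tau\gamma)-\psi\big)d\mu\le C\gamma/\tau .
\]
\end{Corollary}

\begin{proof}
We apply the proposition to a very ample $L$ such that all $L-L_i$ are semiample. There are functions $b_i=O(\gamma)$ such that $\ov L(b_i)-\ov L_i$ is nef on the fiber, and so $\psi+b_0$ is psh for $\ov L$. This gives (ii). It also gives (i) for the measure of a Fubini--Study metric on $L$. Since $\prod c_1(\ov L_i)\le\prod c_1(\ov L(b_i))$, the general case of (i) follows from \eqref{eq:CLN}.
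\end{proof}

Let $\Sigma_m=\{\alpha\in\ZZ_{\ge0}^d\mid|\alpha|\le m\}$.

\begin{Lemma}\label{lem:lattice}
Let $c:\Sigma_m\to(-\infty,c_0]$ with $c_0\ge0$. For $\beta\in\Sigma_{qm}$, let $c^q(\beta)$ be the maximum of $\sum_lc(\alpha_l)$ over all decompositions $\beta=\alpha_1+\dots+\alpha_q$ with $\alpha_l\in\Sigma_m$. Then
\[
\liminf_{q\to\infty}q^{-d-1}\sum_\beta c^q(\beta)\ge\sum_\alpha(c(\alpha)-c_0).
\]
\end{Lemma}

\begin{proof}
We may assume $c_0=0$. The hyperplanes $z_i+\dots+z_j\in\ZZ$ triangulate the convex hull of $\Sigma_m$ by unimodular simplices, and each vertex lies in at most $(d+1)!$ of them. Let $\hat c$ be the piecewise affine extension of $c$. Unimodularity gives $c^q(\beta)\ge q\hat c(\beta/q)$, so the lower limit is at least $\int\hat c$. This integral is a sum of the numbers $c(\alpha)\le0$ with weights at most $1$.
\end{proof}

Let $P_k$ be the space of forms of degree $k$ in $T_0,\dots,T_d$, with the sup norm. The map $\iota:P_{k-a}^b\to R_k$ has norm at most $e^{C\gamma}$, and $\kappa:R_k\to P^b_{k+a}$ has norm at most $(2k)^{C\gamma}$. To see the latter, let $\mathfrak d$ be the discriminant of $\pi$. The components of $\mathfrak d\cdot\kappa(s)$ are traces of products of $s$ with fixed sections, so their norms are at most $e^{C\gamma}\|s\|$. Since $|\mathfrak d(O)|\ge e^{-C\gamma}$, we can divide by $\mathfrak d$, using Gauss's lemma or, over $\CC$, Bernstein's inequality.

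\begin{Lemma}\label{lem:energy}
Let $k\gg0$, let $v_1,\dots,v_{N_k}\in B_k$ be a basis of $R_k$, and let $\Lambda\ge0$. Put $\psi=\max(k^{-1}\max_i\log\|v_i\|,-\Lambda)$. Then
\[
E(\psi)\ge\frac{d!}{k^{d+1}}\log\frac{|\det(v_i)|}{\vol B_k}-C\,\frac{\Lambda+\gamma\log k}k .
\]
\end{Lemma}

\begin{proof}
We keep only the first $V$ components of $\iota$ and $\kappa$. Let $W\subset B_k^\psi$ be the absolutely convex hull of the $v_i$, and let $W'$ be the set of elements of the unit ball of $P^V_{k-a}$ that $\iota$ maps into $W$. By (V3),
\[
\log\vol W'\ge\log(|\det(v_i)|/\vol B_k)-O(k^d\gamma\log k),
\]
where $\vol W'$ is computed in the monomial basis.

We use the coordinates $z_i=T_i/T_0$ at all of $p_1,\dots,p_V$. For $\alpha\in\Sigma_{k-a}$, consider the elements $s\in\iota(W')$ that have no term before $z^\alpha$ at any of these points. Let $c_j(\alpha)$ be the logarithm of the supremum of their $z^\alpha$-coefficients at $p_j$. On leading coefficients, $\iota$ acts by a fixed matrix that is bounded, together with its inverse, by $e^{C\gamma}$. Hence $c_j(\alpha)\le C\gamma$, and (V2) with Hadamard's inequality gives
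\[
\sum_{j,\alpha}c_j(\alpha)\ge\log\vol W'-O(k^d\gamma\log k).
\]

Choose $s_{j,\alpha}\in\iota(W')$ attaining $c_j(\alpha)$ within $\gamma$, and choose $e_j\in B_k^\psi$ that vanishes at $p_i$ exactly when $i\ne j$. For $\beta\in\Sigma_{q(k-a)}$, take an optimal decomposition in Lemma~\ref{lem:lattice} and form
\[
e_js_{j,\alpha_1}\cdots s_{j,\alpha_q}\in B^\psi_{(q+1)k}.
\]
On these sections, the linear forms ``$z^\beta$-coefficient of a component of $\kappa$'' have a block triangular matrix. By Lemma~\ref{lem:lattice}, the logarithm of the absolute value of its determinant is at least
\[
q^{d+1}\Big(\sum_{j,\alpha}c_j(\alpha)-O(k^d\gamma)\Big)+o(q^{d+1})\qquad(q\to\infty).
\]
These forms have norm $e^{o(q)}$. Their common kernel has dimension $O(q^dk^{d-1})$ for large $q$, and on it we use $B^\psi_{(q+1)k}\supset B^{-\Lambda}_{(q+1)k}$. The lemma now follows from (V2) and \eqref{eq:volume}.
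\end{proof}

Choose $k_0$ such that $R^if_*(kL)=0$ for $i>0$ and $k\ge k_0$, and put $\lambda_k=\det f_*(kL)$. The $(d+1)$-st difference of $k\mapsto\lambda_k$ is canonically $\langle L^{\cdot(d+1)}\rangle$, and $\langle T_0,\dots,T_d\rangle$ corresponds to the determinant of the Koszul complex (\cite{KM}, \cite[Appendix A]{BE}). Let $G_j$ be the $j$-th difference at $k_0$. Newton's formula gives isomorphisms, defined on the original $S$,
\begin{equation}\label{eq:KM}
\lambda_k\simeq\binom{k-k_0}{d+1}\langle L^{\cdot(d+1)}\rangle+\sum_{j=0}^d\binom{k-k_0}jG_j .
\end{equation}
We fix model metrics on the $G_j$. At $t$, we give $\lambda_k$ the norm for which $\vol B_k=1$, and we give the pairing the norm induced by the reference metric.

\begin{Lemma}\label{lem:KM}
For $k\gg0$, the logarithm of the norm of \eqref{eq:KM} at $t$ is $O(k^d\gamma\log k)$.
\end{Lemma}

\begin{proof}
The monomial bases of the cohomology of the $\FF_i(k)$ define a generator $\sigma_k$ of $\lambda_k$. Since the Koszul complexes of the $\OO(j)$ are defined over $\ZZ$, the $(d+1)$-st difference of $\sigma_k$ is $\pm\langle T_0,\dots,T_d\rangle$, which has norm $1$. So $\log\|\sigma_k\|=O(k^d\gamma)$ on the right side of \eqref{eq:KM}.

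For the left side, consider the exact complex $H^0(\FF_\bullet(k))\to R_k\to0$. Its terms have dimension $O(k^d)$ and its differentials have norm at most $e^{C\gamma}$. By (V2), it suffices to show that every cycle $s$ is the boundary of an element of norm at most $k^{C\gamma}\|s\|$.

On the standard affine charts of $\PP^d$ and their intersections, we measure sections of $\OO(j)$ by their Laurent coefficients, using the maximum norm, or the sum norm over $\CC$. We measure sections of $\FF(k)$ through $\kappa$. On global sections, these norms agree with the sup norms up to a factor $k^{C\gamma}$. On each chart, the augmented complex $\FF_\bullet\to\FF$ has a contracting homotopy that is independent of $k$ and has norm at most $e^{C\gamma}$. The augmented \v Cech complex of $\OO(j)$, $j\ge0$, has a contracting homotopy of bounded norm, defined monomial by monomial. The usual diagram chase in the \v Cech double complex produces a preimage of $s$ by a bounded number of applications of these homotopies and the differentials.
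\end{proof}

\section{The mean value of the interpolation determinant}

For a large integer $m$ we set
\[
\epsilon=m^{-1/2},\qquad n=\#\Sigma_m,\qquad r=Vm^d,
\]
\[
\KK_m=\{m^2+(d+2)m+i(2m+1)\mid i\in\ZZ,\ 0\le i<\sqrt m\}.
\]
For $k\in\KK_m$ we have $rn<N_{k-m}$, $rn\le Vk^d/d!$ and $N_k-rn=O(\epsilon k^d)$.

Let $Q=r+N_k-rn$, and let $X^Q$ be the $Q$-fold fiber product over $S$. We evaluate the $m$-jets of sections of $kL$ at the first $r$ points and their values at the others. The determinant is a section $\Delta_k$ of
\begin{equation}\label{eq:Delta}
\sum_{i\le r}\mathrm{pr}_i^*\Big(nkL+\frac{mn}{d+1}\,\omega_{X/S}\Big)+\sum_{i>r}\mathrm{pr}_i^*(kL)-\lambda_k .
\end{equation}
It is defined over the original $S$. At $t$ we use the metrics of \S\ref{sec:est}.

We write $\EE$ for the integral against the product measure $\prod_{i,j}\mathrm{pr}_i^*c_1(\ov A_j)$ on $(X_t^Q)^{\an}$. This measure does not charge proper subvarieties, and logarithms of norms of nonzero sections are integrable \cite{CT}. By the projection formula, $\EE$ can be computed one variable at a time, in any order, each variable having the law $\mu$ over the field generated by the preceding ones.

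\begin{Theorem}\label{thm:mean}
For $m\gg0$ and $k\in\KK_m$, the section $\Delta_k$ does not vanish identically on any fiber of $X^Q\to S$. Moreover,
\[
\Big|w(t)-\frac1{\#\KK_m}\sum_{k\in\KK_m}\frac V{kN_k}\,\EE\log\|\Delta_k\|\Big|\le C\epsilon\gamma .
\]
\end{Theorem}

\begin{proof}
On a geometric fiber, $\pi$ is \'etale over a suitable grid $h_1(z_1)=\dots=h_d(z_d)=0$, where the $h_i$ are separable of degree $m$. Polynomials of degree at most $m^2+dm$ span the functions modulo $(h_1,\dots,h_d)^{m+1}$. Since $\iota$ is surjective and $k\ge m^2+dm+a$, sections of $kL$ take arbitrary $m$-jets at the $r$ points over the grid. The remaining points can be chosen so that each lowers the dimension of the kernel. This proves the first assertion.

Let $w^*$ be the infimum of $\Phi$ over all continuous psh functions defined over all complete extensions of the residue field $\mathcal H(t)$.

\begin{Claim}
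$w(t)=w^*=O(\gamma)$.
\end{Claim}

Proposition~\ref{prop:reg} gives $w^*\ge-C\gamma$, and a fixed Fubini--Study metric gives $w(t)\le C\gamma$. If $\mathcal H(t)$ is trivially valued, then $g(t)=0$, so $\gamma$ is arbitrarily small and $w(t)=w^*$. Otherwise, $\Phi$ of a Weil metric depends continuously on the coefficients of its sections, by the continuity of Deligne's pairing. Algebraic points are dense in the Berkovich space of coefficients, so $w^*$ can be computed over finite extensions. As $\Phi$ is convex, we may then average over Galois conjugates.

\medskip
For $x=(x_1,\dots,x_r)$, let $\ell_{i,\alpha}$ be the $z^\alpha$-coefficient at $x_i$, and put
\[
\vartheta_k(x)=\log\Big|\bigwedge_{i\le r,\ \alpha\in\Sigma_m}\ell_{i,\alpha}\Big|_{B_k}.
\]
We consider only those $x$ for which this is finite; they have full measure. By (V1), $\log\|\Delta_k\|-\vartheta_k$ equals, up to $O(mk^d\gamma)$, a sum of $N_k-rn$ terms. The $j$-th term is the logarithm of the norm of evaluation at $x_{r+j}$ on the kernel of the preceding conditions. As a function of $x_{r+j}$, it is $k$ times a psh function with supremum $0$. Proposition~\ref{prop:reg} therefore gives
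\begin{equation}\label{eq:theta}
\EE\log\|\Delta_k\|=\EE\vartheta_k+O(\epsilon k^{d+1}\gamma).
\end{equation}

We take $\tau=\sqrt m$, so that $m\tau=O(\epsilon k)$. The polydisc of radius $e^{-2\tau\gamma}$ lies in the ball of radius $e^{-\tau\gamma}$, and the logarithm of the norm of the chosen frame is $O(\epsilon\gamma)$ on it. Cauchy's inequality gives
\begin{equation}\label{eq:Cauchy}
\log|\ell_{i,\beta}(s)|\le qk\big(\psi^\tau(x_i)+C\epsilon\gamma\big)\qquad(s\in B^\psi_{qk},\ \beta\in\Sigma_{qm}).
\end{equation}

\begin{Claim}\label{cl:lower}
$w^*\ge d!\,k^{-d-1}\,\EE\vartheta_k-C\epsilon\gamma$.
\end{Claim}

Let $\psi$ be continuous and psh with $\sup\psi=0$. Enlarging $F$, we may assume that $\psi$ is defined over $F$. Order the pairs $(i,\alpha)$ first by $i$ and then by $\alpha$. Let $c_i(\alpha)$ be the logarithm of the norm of $\ell_{i,\alpha}$ on the common kernel in $R_k$ of the earlier forms. Then $c_i(\alpha)\le C\epsilon k\gamma$ by \eqref{eq:Cauchy}, and $\sum c_i(\alpha)=\vartheta_k(x)+O(k^d\gamma\log k)$ by (V1). Choose $s_{i,\alpha}\in B_k$ in that kernel attaining $c_i(\alpha)$ within $\gamma$.

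A product $s_{i,\alpha_1}\cdots s_{i,\alpha_q}\in B_{qk}$ has zero $qm$-jet at $x_j$ for $j<i$, and its first monomial at $x_i$ is $z^{\alpha_1+\dots+\alpha_q}$. Taking one such product for each $(i,\beta)$ with $\beta\in\Sigma_{qm}$, we get a triangular system for the forms $\ell_{i,\beta}$. Let $\Omega$ be the exterior product of these forms. Lemma~\ref{lem:lattice} and \eqref{eq:Cauchy} give, respectively,
\begin{align*}
\log|\Omega|_{B_{qk}}&\ge q^{d+1}\big(\vartheta_k(x)-C\epsilon k^{d+1}\gamma\big)+o(q^{d+1}),\\
\log|\Omega|_{B^\psi_{qk}}&\le q^{d+1}\Big(\frac{km^d}{d!}\sum_i\psi^\tau(x_i)+C\epsilon k^{d+1}\gamma\Big)+o(q^{d+1}).
\end{align*}
Since $B^\psi_{qk}\subset B_{qk}$, it follows from (V2) and \eqref{eq:volume} that
\[
E(\psi)\le\frac{m^d}{k^d}\sum_i\psi^\tau(x_i)-\frac{d!}{k^{d+1}}\vartheta_k(x)+C\epsilon\gamma .
\]
We have $rm^d/k^d=V+O(\epsilon)$. By Proposition~\ref{prop:reg}, the mean of the first term is $V\int\psi\,d\mu+O(\epsilon\gamma)$. The claim follows.

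\medskip
Let $Z_k\subset R_k$ be the space of sections whose $m$-jets vanish at $x_1,\dots,x_r$, and put
\[
u_k(y)=\log\sup_{s\in Z_k\cap B_k}\|s(y)\|,\qquad U(k)=\EE\int u_k\,d\mu .
\]
For $k\ge\min\KK_m-m$ we have $Z_k\ne0$, so $\sup u_k=0$ and $-Ck\gamma\le U(k)\le0$. Multiplication by $T_0,\dots,T_d$ shows that $U$ is nondecreasing.

\begin{Claim}\label{cl:upper}
$w^*\le d!\,k^{-d-1}\,\EE\vartheta_k+\dfrac Vk\big(U(k+m+1)-U(k-m)\big)+C\epsilon\gamma$.
\end{Claim}

Define $Z_{k,j}$ and $u_{k,j}$ in the same way as $Z_k$ and $u_k$, but omit the condition at $x_j$. Choose $s_j\in Z_{k-m,j}\cap B_{k-m}$ with $\log\|s_j(x_j)\|\ge u_{k-m,j}(x_j)-\gamma$. Multiply $s_j$ by the forms $T_i^mz^\alpha$ ($\alpha\in\Sigma_m$) of the chart at $x_j$, and by a scalar of size $e^{-Cm\gamma}$. This gives $n$ elements of $Z_{k,j}\cap B_k$ whose jets at $x_j$ form a triangular matrix.

Do this for all $j$, and adjoin a basis of $Z_k$ that lies in $B_k$ and has nearly maximal determinant. By (V2), we obtain a basis $(v_l)$ of $R_k$ in $B_k$ with
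\begin{equation}\label{eq:basis}
\log\frac{|\det(v_l)|}{\vol B_k}\ge n\sum_ju_{k-m,j}(x_j)-\vartheta_k(x)-Cmk^d\gamma .
\end{equation}

Each $v=v_l$ lies in some $Z_{k,j}$. Let $y$ be any point, with frame $T_i$ and coordinates $z$. Choose a linear form $h=T_i(a_0+a_1z_1)$ that vanishes at $x_j$ and has $\max(|a_0|,|a_1|)=1$. Then $h^{m+1}v$ lies in $Z_{k+m+1}$ and has norm at most $e^{Cm\gamma}$. On the boundary of the disc of radius $e^{-2\tau\gamma}$ in the $z_1$-axis, the mean of $\log|a_0+a_1z_1|$ is at least $-2\tau\gamma$. (In the non-archimedean case, the mean is the value at the Gauss point.) The mean value inequality for $\log|v/T_i^k|$ thus gives
\[
\log\|v(y)\|\le u_{k+m+1}^\tau(y)+C\epsilon k\gamma .
\]
By Proposition~\ref{prop:reg}(i), we also have $-k\Lambda\le u^\tau_{k+m+1}$ for some $\Lambda=O(\tau\gamma)$. By Proposition~\ref{prop:reg}(ii), the function $\psi$ of Lemma~\ref{lem:energy} therefore satisfies
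\[
\int\psi\,d\mu\le\frac1k\int u_{k+m+1}\,d\mu+C\epsilon\gamma .
\]
Combining this with Lemma~\ref{lem:energy} and \eqref{eq:basis}, we get
\[
w^*\le\Phi(\psi)\le\frac Vk\int u_{k+m+1}\,d\mu-\frac{d!\,n}{k^{d+1}}\sum_ju_{k-m,j}(x_j)+\frac{d!}{k^{d+1}}\vartheta_k(x)+C\epsilon\gamma .
\]
The function $u_{k-m,j}$ does not depend on $x_j$, and $u_{k-m,j}\ge u_{k-m}$. Hence $\EE\,u_{k-m,j}(x_j)\ge U(k-m)$. Since $d!\,rn\le Vk^d$ and $U\le0$, the claim follows by taking means.

\medskip
The elements of $\KK_m$ are $2m+1$ apart and at least $m^2$. So the nonnegative terms $(U(k+m+1)-U(k-m))/k$ have sum $O(\gamma)$ by telescoping, and their average is $O(\epsilon\gamma)$. The three claims also show that $\EE\vartheta_k=O(k^{d+1}\gamma)$, so we may replace $d!/k^{d+1}$ by $V/(kN_k)$. We conclude by averaging Claims~\ref{cl:lower} and \ref{cl:upper} over $\KK_m$ and using \eqref{eq:theta}.
\end{proof}

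\section{Proof of Theorem~\ref{thm:A}}

We show in three steps that $\ov D(w)$ is adelic and $M$-nef. The continuity of $w$ then follows, because $\ov D$ and $\ov D(w)$ both have continuous metrics. Since $\gamma>g(t)$ is arbitrary, an estimate by $C\gamma$ for a quantity independent of $\gamma$ is an estimate by $Cg(t)$.

\medskip
{\bf Step 1.}\quad $L$ is $f$-ample and the $\ov A_i$ are smooth models.

\medskip
By homogeneity we may assume that $L$ is $f$-very ample. By Theorem~\ref{thm:mean}, $Y_k=\operatorname{div}(\Delta_k)$ is flat over $S$, of relative dimension $dQ-1$. Let $\ov\Theta_k$ be Deligne's pairing on $Y_k/S$ of the $dQ$ bundles $\mathrm{pr}_i^*\ov A_j$. After a blow-up outside $S$, the closure of $Y_k$ is flat over a projective model of $S$. Thus $\ov\Theta_k$ comes from a hermitian $\QQ$-line bundle on that model. It is nef, since after a further blow-up it is a sum of pairings of nef bundles over the components of $Y_k$.

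We apply the formula for the restriction of Deligne's pairing to a divisor, together with the projection formula, to \eqref{eq:Delta}. Writing $\langle N,A\rangle$ for $\langle N,A_1,\dots,A_d\rangle$, we get
\[
\Theta_k\simeq kN_k\langle L,A\rangle+\frac{rmn}{d+1}\langle\omega_{X/S},A\rangle-\lambda_k .
\]
At $t$, the norm of $\ov\Theta_k$ is that of the right side multiplied by $\exp(-\EE\log\|\Delta_k\|)$.

Let $\ov N$ be the average of $\frac V{kN_k}\ov\Theta_k$ over $k\in\KK_m$. It is strongly nef. By \eqref{eq:KM}, $D-N$ is isomorphic to a combination of $\langle\omega_{X/S},A\rangle$, $\langle L^{\cdot(d+1)}\rangle$ and $G_0,\dots,G_d$ with coefficients $O(1/m)$. Give these bundles fixed model metrics. On $\langle L^{\cdot(d+1)}\rangle$, such a metric differs by $O(\gamma)$ from the one induced by the reference metric. Since $\ov D(w)$ may be computed from the reference metric, Lemma~\ref{lem:KM} and Theorem~\ref{thm:mean} show that the metrics on $\ov D(w)-\ov N$ and on this combination differ by $O(m^{-1/2})g$. Lemma~\ref{lem:limit} now applies.

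\medskip
{\bf Step 2.}\quad $\ov L$ is arbitrary and the $\ov A_i$ are smooth models.

\medskip
Let $\ov H$ be a very ample bundle on $X$ with a Fubini--Study metric. For small rational $\delta>0$, let $w_\delta$ be the infimum attached to $\ov L+\delta\ov H$. The bundle $\ov D$ attached to $\ov L+\delta\ov H$ is a polynomial in $\delta$ with fixed adelic coefficients. By Step 1 and Lemma~\ref{lem:limit}, it suffices to prove that
\begin{equation}\label{eq:delta}
|w_\delta(t)-w(t)|\le C\sqrt\delta\,\gamma .
\end{equation}

Take $\tau=\delta^{-1/2}$ and $\Lambda=C\tau\gamma$. By Corollary~\ref{cor:reg}(ii) for $\ov L+\ov H$ and the monotonicity of $E$, we may restrict both infima to functions with $-\Lambda\le\psi\le0$, at a cost of $O(\sqrt\delta\gamma)$. For such $\psi$, adding $\delta$ times a fixed fiberwise nef bundle changes $\Phi(\psi)$ by $O(\delta\Lambda)=O(\sqrt\delta\gamma)$. Hence $w_\delta\le w+C\sqrt\delta\gamma$.

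We turn to the reverse inequality. If $V=0$, then $(L+\delta H)^d=O(\delta)$, and Corollary~\ref{cor:reg}(i) gives $w_\delta\ge-C\delta\gamma\ge w-C\delta\gamma$.

If $V>0$, fix an integer $c>d(L^{d-1}\cdot H)/V$. By Siu's inequality, $cL-H$ is big on $X_t$. Take a nonzero section $e$ of some multiple $l(cL-H)$, and let $\chi$ be $l^{-1}\log\|e\|$ minus its supremum. It is psh for $c\ov L$. If $-\Lambda\le\psi\le0$ is psh for $\ov L+\delta\ov H$, then
\[
\psi'=\max(\psi+\delta\chi,-\Lambda)\le\psi
\]
is continuous and psh for $(1+c\delta)\ov L$. Both $\psi$ and $\psi'$ are psh for $\ov L'=(1+c\delta)\ov L+\delta\ov H$. For this bundle, \eqref{eq:concave}, \eqref{eq:CLN} and Corollary~\ref{cor:reg}(i) give
\[
E(\psi')-E(\psi)\ge\delta\int\chi\,c_1(\ov L'(\psi'))^d\ge-C\delta\Lambda .
\]
So the value of $\Phi$ for $\ov L$ at $\psi'/(1+c\delta)$ exceeds its value for $\ov L+\delta\ov H$ at $\psi$ by at most $C\delta\Lambda$. This proves \eqref{eq:delta}.

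\medskip
{\bf Step 3.}\quad The $\ov A_i$ are arbitrary.

\medskip
Choose a strongly nef $\ov H$ on $X$ such that all $\ov A_i+\delta\ov H$ with $\delta>0$ are strongly nef, and add to $\ov H$ an arithmetically ample bundle on a projective model. Then $\ov A_i+\delta\ov H$ is a limit of nef hermitian bundles that are ample on their models. By \cite[Theorem 0.2]{Mo2}, their metrics are uniform limits of Fubini--Study metrics. So there are smooth models $\ov A_i'$ within $\delta g$ of $\ov A_i+\delta\ov H$.

Rescale $\ov A'_1$ by a factor $1+O(\delta)$ so that the degree on the fibers is $1$, and let $\mu'$ and $w'$ be the resulting measure and infimum. By \eqref{eq:CLN} and Corollary~\ref{cor:reg}(i),
\[
\Big|\int\psi\,d\mu'-\int\psi\,d\mu\Big|\le C\delta\gamma
\]
for all psh $\psi$ with $\sup\psi=0$, where $C$ does not depend on $\delta$. Hence $|w'-w|\le C\delta g$. Up to $O(\delta)g$, the two bundles $\ov D$ differ by a combination of fixed Deligne pairings with coefficients $O(\delta)$. Step 2 and Lemma~\ref{lem:limit} finish the proof. \qed

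\section{Proof of Theorem~\ref{thm:B}}

(1) If $V=0$, then $\Phi(\psi)=-E(\psi-\sup\psi)\ge0$ and $\Phi(0)=0$. So $w=0$, and $-\langle\ov L^{\cdot(d+1)}\rangle=(d+1)\ov D(w)$ is nef.

(2) A point $t\in S(K)$ gives a point $t_v\in S^{\an}$ for each place $v$ of $K$. Changing the metric of $L|_{X_t}$ by functions $\psi_v$ changes the quantity minimized in $\hat h(t)$ by the sum of the $\Phi(\psi_v)$, with the usual local weights. For almost all $v$ we have $g(t_v)=0$, and then $w(t_v)=0$. At the remaining places the $\psi_v$ can be chosen independently. Therefore $\hat h(t)$ is the height of $t$ with respect to $\ov D(w)$. If $S$ is projective over the number field, the boundary divisor is vertical, so the weighted sum of the $g(t_v)$ is bounded. Since $\ov D(w)$ differs from a model metric by $O(g)$, the last assertion follows.

(3) As $t\to o$, the absolute values $|\cdot|_t^{1/\log|z(t)|^{-1}}$ converge to $t_o$ in $S^{\an}$. The assertion follows because $w$ is homogeneous and continuous. \qed

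\end{document}
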